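\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Fact}{\mathbf{Fact}}
\newcommand{\ob}{\operatorname{ob}}

\begin{document}

\title{Injective model structures without local presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
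Diagrams in a cofibrantly generated model category always carry the projective model structure, but the known general constructions of the injective model structure require local presentability. We show that the injective model structure exists for diagrams of any shape in any cellular model category, in particular in topological spaces, and also for Str{\o}m's model structure. We also show that cofibrant generation alone is not enough: there is a cofibrantly generated model category in which even sequences admit no injective model structure. Our factorisations are limits of explicit towers of joint equalisers, dual to the special algebraic chains of Van den Berg, Bourke and Seip.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $\M$ be a model category and $\D$ a small category. There are two standard candidates for a model structure on $\M^\D$ with the pointwise weak equivalences. In the \emph{projective} model structure the fibrations are defined pointwise, and the colimit functor is left Quillen. In the \emph{injective} model structure the cofibrations are defined pointwise, and the limit functor is right Quillen.

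The projective model structure exists whenever $\M$ is cofibrantly generated, by the small object argument \cite[Theorem 11.6.1]{Hirschhorn}. Less is known about the injective one. Heller \cite{Heller} constructed it for simplicial sets, and it exists when $\M$ is combinatorial \cite[Proposition A.2.8.2]{Lurie} or, more generally, accessible \cite{HKRS,GKR}. These results depend on local presentability, which fails for the usual categories of topological spaces and for the categories of spectra built from them.

This leaves two questions. Does the injective model structure exist for every cofibrantly generated model category, as the projective one does? If not, does it exist for the cellular model categories, which Hirschhorn introduced in order to treat such examples? To our knowledge both questions have been open, and we answer them here. Theorem~\ref{thm:main} shows that the injective model structure exists for every cellular $\M$ and every $\D$. Theorem~\ref{thm:counter} gives a cofibrantly generated $\M$ for which it fails to exist, already when $\D$ is the poset $\omega$. The positive result is deduced from a lifting theorem for comonads, Theorem~\ref{thm:lifting}, which also applies to Str{\o}m's model structure (Theorem~\ref{thm:strom}).

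The difficulty is that there is no evident set of generating cofibrations. A pointwise cofibration is a retract of a cell complex at each object of $\D$, but the retractions need not be natural. We therefore treat the retractions as structure, and look for a \emph{terminal} factorisation $X \to W \to Y$ of a given map among those whose first half carries this structure.

To construct it we use an idea of Van den Berg, Bourke and Seip \cite{BBS}. They removed local presentability from the double-categorical small object argument of \cite{BG} by encoding a choice of fillers as an algebra for a pointed endofunctor, and the vertical compatibility of the fillers as an equation involving two applications of that endofunctor. This equation is then imposed at every stage of a chain by a joint coequaliser. Our problem has the dual form. The action of $\D$ on $W$ and the retractions together make up a single map $W \to T_1W$, and the functoriality of the action is an equation involving $T_1T_1W$. So we obtain a tower of joint equalisers
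\[
Y = W_0 \longleftarrow W_1 \longleftarrow W_2 \longleftarrow \cdots \longleftarrow W_\omega \longleftarrow \cdots .
\]

The convergence theorem of \cite{BBS} does not apply to this tower, because attaching cells does not commute with limits. We prove instead that the tower eventually consists of maps which are injective on cells. A decreasing family of sets must stabilise, and this turns out to be enough.

\subsection{Related work}

Left-lifted factorisation systems and model structures on locally presentable categories were studied by Makkai and Rosick\'y \cite{MR}, by Bourke and Garner \cite{BG}, and in \cite{BHKKRS,HKRS,GKR}. Moser \cite{Moser} treats enriched diagrams in that setting. The use of maps equipped with a retraction comes from the theory of algebraic weak factorisation systems, and in particular from \cite{GKR}. Our results complement these works but do not contain them, since in Theorem~\ref{thm:main} the cofibrations must be monomorphisms. For spaces, one can regain local presentability by passing to $\Delta$-generated spaces \cite{FR}; we do not need to change the category.

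The special chains of \cite{BBS} build on the algebraic chains of Koubek and Reiterman \cite{KR} and Bourke \cite{Bourke}; see also Kelly \cite{Kelly}. Our convergence argument adapts Worrell's observation \cite{Worrell} that the final sequence of a finitary set functor consists of injections from stage $\omega$ onwards. The counterexample rests on the classical fact that the powerset functor has no terminal coalgebra.

\subsection{Contents}

Section~\ref{sect:prelim} recalls what we need about lifted factorisation systems and cell complexes. Section~\ref{sect:tower} constructs the tower and proves that it converges. In Section~\ref{sect:lifting} we use it to lift a weak factorisation system to the coalgebras for a comonad. Section~\ref{sect:injective} contains the main results. One argument about cell complexes is deferred to the appendix.

\section{Preliminaries}\label{sect:prelim}

This section fixes our terminology. We work in ZFC. Categories are locally small, and model categories are complete and cocomplete.

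\subsection{Lifted factorisation systems}

A \emph{functorial factorisation} for a weak factorisation system $(\LL,\RR)$ on $\C$ writes each $i\colon X \to W$, functorially in commutative squares, as
\[
X \xrightarrow{\ l\ } E(i) \xrightarrow{\ r\ } W, \qquad l \in \LL,\quad r \in \RR .
\]
If we fix $X$ we obtain an endofunctor $E_X$ of $X/\C$, and we then write $EW$ for $E(i)$.

Let $(K,\varepsilon,\delta)$ be a comonad on $\C$. We write $V\colon \C_K \to \C$ for the forgetful functor from its coalgebras, which creates colimits. We say that $(\LL,\RR)$ \emph{lifts} to $\C_K$ if $V^{-1}\LL$ is the left class of a weak factorisation system. Since $V^{-1}\LL$ is closed under retracts, this holds as soon as every map factors as a map in $V^{-1}\LL$ followed by one with the right lifting property against $V^{-1}\LL$.

The main example is $\M^\D$. It is the category of coalgebras for the comonad on $\M^{\ob\D}$ given by
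\begin{equation}\label{eq:comonad}
(KW)_d = \prod_{u\colon d \to d'} W_{d'} .
\end{equation}
The next lemma is a case of the acyclicity criterion of \cite{HKRS}.

\begin{lemma}\label{lem:acyclic}
If both weak factorisation systems of the model category $\M^{\ob\D}$ lift to $\M^\D$, then the injective model structure on $\M^\D$ exists.
\end{lemma}
\begin{proof}
Suppose that $q$ has the right lifting property against the pointwise cofibrations. These include the maps $\D(d,-)\cdot i$ for $i$ a cofibration. So each $q_d$ is a trivial fibration, and $q$ is a pointwise weak equivalence.

Conversely, let $q$ be a pointwise weak equivalence with the right lifting property against the pointwise trivial cofibrations. Write $q = q'i$, where $i$ is a pointwise cofibration and $q'$ has the right lifting property against all of these. Then $i$ is a pointwise weak equivalence, so $q$ is a retract of $q'$. Thus the two lifted systems and the pointwise weak equivalences form a model structure.
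\end{proof}

\subsection{Cell complexes}

We use the standard definition of cofibrant generation \cite[Definition 2.1.17]{Hovey}. There are sets $I$ and $J$ of maps which detect the trivial fibrations and the fibrations by the right lifting property, and whose domains are small relative to the relative $I$-cell and $J$-cell complexes respectively.

The following notions are from \cite[\S\S 10.6, 10.8]{Hirschhorn}. A \emph{presented complex} under $X$ is a continuous transfinite sequence $X = Z_0 \to Z_1 \to \cdots$ in which each step is a specified pushout of a coproduct of maps in $I$, called the \emph{cells}. We also use the term for its colimit. A \emph{subcomplex} is a presented complex built from a subset of the cells, using lifts of their attaching maps. Its inclusion is a cofibration. If cofibrations are monomorphisms, then the lifts are unique. In that case a subcomplex is determined by its cells, and it factors through any subcomplex which contains those cells.

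An object $G$ is \emph{compact relative to $I$} if there is a cardinal $\kappa$ such that every map from $G$ to a presented complex, under any object $X$, factors through a subcomplex with fewer than $\kappa$ cells.

\begin{defi}\label{def:weakly}
A cofibrantly generated model category is \emph{weakly cellular} if its cofibrations are monomorphisms and, for some choice of $I$, the domains and codomains of the maps in $I$ are compact relative to $I$.
\end{defi}

Every cellular model category \cite[Definition 12.1.1]{Hirschhorn} is weakly cellular. Cellularity asks in addition that the monomorphisms be effective and that the domains of $J$ be small relative to $I$. We need neither condition.

\section{Terminal special coalgebras}\label{sect:tower}

In this section we construct the tower described in the introduction. The first subsection is dual to \cite[\S 4.2]{BBS}; we include proofs because we need the statements for a single given tower. The second gives a new criterion for convergence.

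\subsection{The tower of joint equalisers}

Let $\A$ be a complete category. Suppose given endofunctors $T_1,T_2$ of $\A$ and natural transformations
\[
\pi\colon T_1 \Rightarrow 1, \qquad \gamma\colon T_1 \Rightarrow T_2, \qquad \lambda\colon T_1T_1 \Rightarrow T_2 .
\]

\begin{defi}
A \emph{coalgebra} is an object $B$ with a map $c\colon B \to T_1B$ such that $\pi c = 1$. It is \emph{special} if $\gamma \circ c = \lambda \circ T_1c \circ c$. Morphisms are maps commuting with $c$.
\end{defi}

We define objects $W_m$ for all ordinals $m$, with projections $p^m_n\colon W_m \to W_n$ for $n \leq m$ and monomorphisms $x_m\colon W_{m+1} \to T_1W_m$. Let $W_0$ be terminal, and let $W_m = \lim_{n<m}W_n$ when $m$ is a limit ordinal. Given $W_m$, let $x_m$ be the joint equaliser of the pairs
\begin{align}
T_1p^m_n,\ \ x_n \circ p^m_{n+1} \circ \pi\ &\colon\ T_1W_m \rightrightarrows T_1W_n && \text{for all } n<m, \label{eq:pair1}\\
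\lambda \circ T_1x_n,\ \ \gamma \circ x_n \circ \pi\ &\colon\ T_1W_m \rightrightarrows T_2W_n && \text{if } m = n+1, \label{eq:pair2}
\end{align}
and put $p^{m+1}_m = \pi x_m$. By construction,
\begin{align}
T_1p^m_n \circ x_m &= x_n \circ p^{m+1}_{n+1} \qquad (n<m), \label{eq:tower1}\\
\lambda \circ T_1x_n \circ x_{n+1} &= \gamma \circ x_n \circ p^{n+2}_{n+1}. \label{eq:tower2}
\end{align}

\begin{prop}\label{prop:cone}
Let $(B,c)$ be a special coalgebra and $\alpha$ a limit ordinal. There is a unique cone $(h_n\colon B \to W_n)_{n<\alpha}$ such that $x_nh_{n+1} = T_1h_n \circ c$ for all $n < \alpha$.
\end{prop}
\begin{proof}
The map $h_n$ is forced when $n$ is zero or a limit, and at successors there is at most one choice because $x_m$ is monic. It remains to check that $T_1h_m \circ c$ equalises the two kinds of pair. Note that $\pi \circ T_1h_m \circ c = h_m$. For \eqref{eq:pair1}, both composites equal $x_nh_{n+1}$. For \eqref{eq:pair2}, naturality and specialness give
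\[
\lambda \circ T_1(x_nh_{n+1}) \circ c
= T_2h_n \circ \lambda \circ T_1c \circ c
= T_2h_n \circ \gamma \circ c
= \gamma \circ x_n \circ h_{n+1}.
\]
So $h_{m+1}$ exists, and $p^{m+1}_mh_{m+1} = \pi \circ T_1h_m \circ c = h_m$.
\end{proof}

\begin{prop}\label{prop:terminal}
If $T_1$ and $T_2$ preserve the limit $W_\alpha = \lim_{n<\alpha}W_n$ for some limit ordinal $\alpha$, then $W_\alpha$ carries the structure of a terminal special coalgebra.
\end{prop}
\begin{proof}
Write $p_n = p^\alpha_n$. By \eqref{eq:tower1} the maps $x_np_{n+1}$ form a cone, so there is a unique $b\colon W_\alpha \to T_1W_\alpha$ with $T_1p_n \circ b = x_np_{n+1}$. We have $p_n\pi b = \pi x_np_{n+1} = p_n$ for all $n$, whence $\pi b = 1$. Using \eqref{eq:tower2},
\[
T_2p_n \circ \lambda \circ T_1b \circ b
= \lambda \circ T_1x_n \circ x_{n+1} \circ p_{n+2}
= \gamma \circ x_n \circ p_{n+1}
= T_2p_n \circ \gamma \circ b .
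\]
The maps $T_2p_n$ are jointly monic, so $b$ is special. Finally, $h\colon B \to W_\alpha$ is a morphism from a special coalgebra $(B,c)$ exactly when its components $h_n = p_nh$ satisfy $x_nh_{n+1} = T_1h_n \circ c$. By Proposition~\ref{prop:cone} there is exactly one such $h$.
\end{proof}

\subsection{Convergence of the tower}

Let $\C$ be complete and let $\G$ be a set of objects of $\C$. A map is \emph{$\G$-monic} if $\C(G,-)$ sends it to an injection for each $G \in \G$, and \emph{$\G$-invertible} if each $\C(G,-)$ sends it to a bijection. A cone is $\G$-monic if each $\C(G,-)$ sends it to a jointly injective family. A \emph{$\mu$-tower} is a diagram indexed by the opposite of the ordinal $\mu$.

From now on $\A$ is either $\C$, or $X/\C$, or the category $\Fact(f)$ of factorisations $X \to W \to Y$ of a fixed map $f$ in $\C$. In each case $\A$ is complete and the forgetful functor to $\C$ creates connected limits. We apply the terminology above to $\A$ by means of this functor.

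\begin{defi}\label{def:tame}
Consider the following conditions on an endofunctor $T$ of $\A$.
\begin{enumerate}
\item[(S1)] $T$ preserves $\G$-monic maps.
\item[(S2)] For all sufficiently large regular cardinals $\mu$, the functor $T$ sends the limit cone of any $\mu$-tower to a $\G$-monic cone.
\item[(S3)] $T$ preserves the limit of any $\omega$-tower of $\G$-invertible maps.
\end{enumerate}
We call $T$ \emph{$\G$-separating} if it satisfies (S1) and (S2). A weak factorisation system on $\C$ is \emph{$\G$-tame} if it has a functorial factorisation for which every $E_X$ satisfies all three conditions.
\end{defi}

When $\G$ is empty, the first two conditions are vacuous and the third says that $T$ preserves all limits of $\omega$-towers. This is dual to the finitary hypothesis of \cite{BBS}.

\begin{thm}\label{thm:converge}
Suppose that $T_1$ is $\G$-separating, and that either
\begin{enumerate}
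\item[(a)] $T_1$ and $T_2$ satisfy \textup{(S3)}, or
\item[(b)] $\C$ is well-powered and every $\G$-monic map is monic.
\end{enumerate}
Then there is a terminal special coalgebra, and it is one of the objects $W_\alpha$.
\end{thm}
\begin{proof}
Choose an infinite regular $\mu$ as in (S2). We show by induction that $p^m_\mu$ is $\G$-monic for all $m \geq \mu$.

First take $m = \mu+1$, and let $u,v\colon G \to W_{\mu+1}$ have the same image in $W_\mu$. They then have the same image in $W_{n+1}$ for every $n<\mu$. By \eqref{eq:tower1}, the maps $x_\mu u$ and $x_\mu v$ have the same image in every $T_1W_n$. So $x_\mu u = x_\mu v$ by (S2), and $u = v$.

Next suppose that $m>\mu$ and that $p^m_\mu$ is $\G$-monic. By \eqref{eq:tower1} and (S1), the map $x_\mu \circ p^{m+1}_{\mu+1} = T_1p^m_\mu \circ x_m$ is $\G$-monic. Hence so is $p^{m+1}_{\mu+1}$, and so is its composite with $p^{\mu+1}_\mu$.

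Finally, if $m>\mu$ is a limit, two maps $G \to W_m$ which agree in $W_\mu$ agree in every $W_n$ with $\mu \leq n<m$, and so are equal. This completes the induction.

The sets $\C(G,W_m)$ for $m \geq \mu$ thus form a decreasing family of subsets of $\C(G,W_\mu)$. Since $\G$ is a set, there is an ordinal $\beta$ beyond which all projections are $\G$-invertible. In case (a), both functors therefore preserve the limit $W_{\beta+\omega}$. In case (b), the $W_m$ form a decreasing family of subobjects of $W_\mu$, so after increasing $\beta$ the projections beyond $\beta$ are invertible. Then every functor preserves the limit $W_{\beta+\omega}$. In both cases Proposition~\ref{prop:terminal} applies.
\end{proof}

\section{Lifting a factorisation system to the coalgebras for a comonad}\label{sect:lifting}

Throughout this section $\C$ is complete and cocomplete, $K$ is a comonad on $\C$, and $(\LL,\RR)$ is a weak factorisation system with functorial factorisation $E$. We show that the factorisations needed in $\C_K$ are terminal special coalgebras.

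\subsection{Structured factorisations as special coalgebras}

Fix a map $f\colon (X,k_X) \to (Y,k_Y)$ in $\C_K$. A \emph{structured factorisation} of $f$ is a factorisation
\[
X \xrightarrow{\ i\ } W \xrightarrow{\ q\ } Y
\]
in $\C_K$, together with a map $s\colon W \to EW$ in $\C$ such that $rs = 1$ and $si = l$. We do not require $s$ to be a map of $K$-coalgebras. A morphism of structured factorisations is a map $w$ of $K$-coalgebras, under $X$ and over $Y$, such that $s'w = Ew \circ s$.

Let $\A = \Fact(Vf)$. For an object $(W,i,q)$ of $\A$, define $T_1W$ and $T_2W$ to be the limits of the diagrams
\[
Y \xrightarrow{k_Y} KY \xleftarrow{Kq} KW \xrightarrow{\ \varepsilon\ } W \xleftarrow{\ r\ } EW
\qquad\text{and}\qquad
Y \xrightarrow{\delta k_Y} KKY \xleftarrow{KKq} KKW
\]
respectively. Both become objects of $\A$ by means of their projections to $Y$ and the maps from $X$ with components
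\[
(f,\ Ki \circ k_X,\ l) \qquad\text{and}\qquad (f,\ KKi \circ \delta \circ k_X).
\]
Let $\pi\colon T_1W \to W$ and $\rho\colon T_1W \to KW$ be the projections. Let $\gamma\colon T_1W \to T_2W$ and $\lambda\colon T_1T_1W \to T_2W$ be the maps over $Y$ whose components in $KKW$ are
\[
\delta \circ \rho_W \qquad\text{and}\qquad K\rho_W \circ \rho_{T_1W}
\]
respectively. The coalgebra laws for $X$ and $Y$ show that $\pi$, $\gamma$ and $\lambda$ are well-defined maps in $\A$, and they are natural in $W$.

\begin{prop}\label{prop:encode}
The category of special coalgebras for these data is isomorphic to the category of structured factorisations of $f$.
\end{prop}
\begin{proof}
A map $c\colon W \to T_1W$ in $\A$ with $\pi c = 1$ amounts to a pair of maps $k\colon W \to KW$ and $s\colon W \to EW$ satisfying
\[
\varepsilon k = 1, \qquad ki = Ki \circ k_X, \qquad Kq \circ k = k_Yq, \qquad rs = 1, \qquad si = l .
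\]
The components of $\gamma c$ and $\lambda \circ T_1c \circ c$ in $KKW$ are $\delta k$ and $Kk \circ k$. So $c$ is special exactly when $k$ is coassociative. The equations then say that $(W,k)$ is a $K$-coalgebra, that $i$ and $q$ are maps of $K$-coalgebras, and that $s$ makes the factorisation structured. A map in $\A$ commutes with $c$ exactly when it commutes with $k$ and $s$.
\end{proof}

\subsection{The lifting theorem}

The next proposition holds because a structure on $i$ can always be extended along a further left map.

\begin{prop}\label{prop:rlp}
Let $(W,i,q,s)$ be a terminal structured factorisation of $f$. Then $i \in V^{-1}\LL$, and $q$ has the right lifting property against $V^{-1}\LL$.
\end{prop}
\begin{proof}
The maps $s$ and $r$ exhibit $Vi$ as a retract of $l$, so $Vi \in \LL$.

Consider a lifting problem from a map $A \to B$ in $V^{-1}\LL$ to $q$. Pushing out along $A \to W$ gives a map $j\colon W \to W'$ in $V^{-1}\LL$, and a map $q'\colon W' \to Y$ with $q'j = q$. Regard $W'$ as an object under $X$ by means of $ji$. The square
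\[
\xymatrix@C=4em{
W \ar[r]^{Ej \circ s} \ar[d]_{j} & EW' \ar[d]^{r} \\
W' \ar[r]_{1} \ar@{-->}[ur]^{s'} & W'
}
\]
commutes in $\C$, and has a filler $s'$ because $Vj \in \LL$ and $r \in \RR$. Then $s'ji = Ej \circ l = l$. So $(W',ji,q',s')$ is a structured factorisation, and $j$ is a morphism of structured factorisations.

By terminality there is a morphism $t\colon W' \to W$, and $tj = 1$. The composite $B \to W' \to W$ solves the lifting problem.
\end{proof}

\begin{thm}\label{thm:lifting}
Let $\C$ be complete and cocomplete, let $(\LL,\RR)$ be a $\G$-tame weak factorisation system on $\C$, and let $K$ be a $\G$-separating comonad. Suppose that either
\begin{enumerate}
\item[(a)] $K$ preserves limits of $\omega$-towers, or
\item[(b)] $\C$ is well-powered and every $\G$-monic map is monic.
\end{enumerate}
Then $(\LL,\RR)$ lifts to $\C_K$, and the lifted system has a functorial factorisation.
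\end{thm}
\begin{proof}
Fix $f$ as above. The natural map $T_1W \to Y \times KW \times EW$ is monic, so $T_1$ is $\G$-separating because $K$ and $E_X$ are. In case (a), the functors $T_1$ and $T_2$ satisfy (S3), since they are finite limits of functors which do. By Theorem~\ref{thm:converge} and Proposition~\ref{prop:encode} there is a terminal structured factorisation of $f$. By Proposition~\ref{prop:rlp} it is a factorisation of the required kind.

For functoriality, let $(u,v)\colon f \to f'$ be a square, and let $W$ and $W'$ be the terminal structured factorisations. The pushout $X' +_X W$ is a structured factorisation of $f'$, with structure induced by $l$ and $s$. Its morphisms to $W'$ correspond to the maps $w\colon W \to W'$ in $\C_K$ such that
\[
wi = i'u, \qquad q'w = vq, \qquad s'w = E(u,w) \circ s .
\]
So there is exactly one such $w$, and uniqueness gives functoriality.
\end{proof}

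\section{Injective model structures}\label{sect:injective}

We now prove the main results, beginning with the positive ones.

\subsection{Cellular model categories}

\begin{prop}\label{prop:tame}
Let $\M$ be weakly cellular, and let $\G$ be the set of domains and codomains of the maps in $I$. Then both weak factorisation systems of $\M$ are $\G$-tame.
\end{prop}

The proof is given in the appendix. Its main point is that a map from an object of $\G$ into $EW$ involves a bounded number of cells. If $W$ is the limit of a long enough tower, these cells can already be told apart at some stage of the tower.

\begin{thm}\label{thm:main}
Let $\M$ be a weakly cellular model category, for example a cellular one, and let $\D$ be a small category. Then the injective model structure on $\M^\D$ exists, with functorial factorisations.
\end{thm}
\begin{proof}
Take $\C = \M^{\ob\D}$. Let $\G'$ consist of the families which are equal to some $G \in \G$ at one object of $\D$ and initial elsewhere. A map or cone in $\C$ is $\G'$-monic exactly when it is pointwise $\G$-monic, and likewise for invertibility. So both weak factorisation systems of $\C$ are $\G'$-tame, by Proposition~\ref{prop:tame}.

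The comonad \eqref{eq:comonad} preserves all limits. It also preserves $\G'$-monic maps, because a product of $\G$-monic maps is $\G$-monic. Hence both systems lift by Theorem~\ref{thm:lifting}(a), and Lemma~\ref{lem:acyclic} finishes the proof.
\end{proof}

\begin{rem}
The tower can be described directly in this case. It starts with $W_0 = Y$, and $W_1$ is the ordinary pointwise factorisation of $f$. In general, a generalised element of $(T_1W)_d$ consists of an element of $E(W_d)$ together with a proposed image in $W_{d'}$ for each $u\colon d \to d'$. These images must be compatible with the diagram $Y$, and the image for $u = 1$ is the one given by $r$. The pairs \eqref{eq:pair1} make the proposals at one stage refine those at earlier stages. The pairs \eqref{eq:pair2} make them respect composition in $\D$, and so play the part that vertical compatibility plays in \cite{BBS}.
\end{rem}

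\subsection{Topological spaces}

Quillen's model structure is weakly cellular, whether one takes all spaces, $k$-spaces or compactly generated weak Hausdorff spaces, with or without base points. Indeed, inclusions of subcomplexes are embeddings, and a compact subset of a relative cell complex lies in a subcomplex with finitely many cells \cite[\S 10.7]{Hirschhorn}. So Theorem~\ref{thm:main} applies to each of these categories.

For the rest of this subsection, $\Top$ denotes the category of compactly generated weak Hausdorff spaces.

\begin{corr}\label{cor:enriched}
Let $\D$ be a small $\Top_*$-enriched category whose hom-spaces are Quillen cofibrant. Then the enriched functors $\D \to \Top_*$ carry a model structure in which the cofibrations and weak equivalences are the pointwise ones of Quillen's model structure.
\end{corr}
\begin{proof}
The enriched functors are the coalgebras for the comonad
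\[
(KW)_d = \prod_{d'} \operatorname{Map}_*(\D(d,d'),W_{d'}).
\]
Since $S^0 \in \G$, the $\G$-monic maps are the injections. The comonad preserves limits and injections, so both systems lift as before. If $i$ is a cofibration then $\D(d,-) \wedge i$ is a pointwise cofibration, so the proof of Lemma~\ref{lem:acyclic} applies.
\end{proof}

In particular, symmetric and orthogonal spectra of topological spaces have injective level model structures.

\begin{ex}
Case (b) of Theorem~\ref{thm:lifting} covers comonads which need not preserve limits. Let $C$ be a comonoid for the smash product of $\Top_*$. The comonad $C \wedge -$ preserves injections. If $W$ is the limit of a tower of limit length, then two distinct points of $C \wedge W$ are distinct at some stage. So both of Quillen's weak factorisation systems lift to $C$-comodules.
\end{ex}

We next consider Str{\o}m's model structure on $\Top$, formed by the Hurewicz cofibrations, the Hurewicz fibrations and the homotopy equivalences \cite{Strom}, \cite[\S 17.1]{MP}. We use the fact that the pushout-product of two of its cofibrations is a cofibration, which is trivial if either factor is.

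\begin{thm}\label{thm:strom}
For every small category $\D$, there is a model structure on $\Top^\D$ whose cofibrations are the pointwise Hurewicz cofibrations and whose weak equivalences are the pointwise homotopy equivalences.
\end{thm}
\begin{proof}
Let $\Pi W$ be the space of Moore paths in $W$, that is, of pairs $(g,t) \in W^{[0,\infty)} \times [0,\infty)$ with $g$ constant on $[t,\infty)$. Then $EW = X \times_W \Pi W$ gives a functorial factorisation into a trivial cofibration followed by a fibration \cite[\S 3]{BR}. The functor $E_X$ is built from exponentials and finite limits, so it preserves limits of towers. By Theorem~\ref{thm:lifting}(a) with $\G = \emptyset$, this system lifts to $\Top^\D$.

By Lemma~\ref{lem:acyclic} it remains to lift the other system. Factor a map $X \to Y$ through its pointwise mapping cylinder $Z$. Then factor $Z \to Y$ as a pointwise trivial cofibration $Z \to W$ followed by a map $q$ with the right lifting property against all pointwise trivial cofibrations. The composite $X \to W$ is a pointwise cofibration. The composite $\sigma\colon Y \to Z \to W$ is a pointwise trivial cofibration and a section of $q$. Lifting the pushout-product of $\sigma$ with $\{0,1\} \to [0,1]$ against $q$ gives a natural homotopy $H$ over $Y$ from $\sigma q$ to the identity.

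Now let $A \to B$ be a pointwise cofibration, and let $u\colon A \to W$ and $v\colon B \to Y$ form a lifting problem against $q$. The maps $H \circ (u \times 1)$ and $\sigma v$ define a map
\[
A \times [0,1] \cup B \times \{0\} \longrightarrow W
\]
over $Y$. It extends to $B \times [0,1]$ over $Y$, because the inclusion is a pointwise trivial cofibration. The restriction of this extension to $B \times \{1\}$ solves the problem.
\end{proof}

\subsection{A cofibrantly generated counterexample}

Let $\M$ be the following category. An object is a set $X$ with an element $\bot$ and a function $a\colon \mathcal PX \to X$ on its powerset, such that
\[
a(U) = \bot \quad\text{whenever $U$ contains $\bot$ or an element of the image of $a$.}
\]
A morphism is a function $h$ with $h(\bot) = \bot$ and $h(a(U)) = a(h[U])$.

The free object on a set $S$ is the disjoint union
\[
FS = S + \mathcal PS + \{\bot\},
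\]
where $a(U)$ is the element $U$ of $\mathcal PS$ if $U \subseteq S$, and is $\bot$ otherwise. Indeed, a function $h\colon S \to X$ extends uniquely to a morphism, by $U \mapsto a(h[U])$. So $\M$ is a category of algebras defined by operations and equations, of unbounded arity, in which free algebras exist. It is therefore monadic over sets, and hence complete and cocomplete \cite{Manes}.

Put $I = J = \{F\emptyset \to F1\}$. The domain of this map is initial, and so small. The small object argument gives a weak factorisation system whose right maps are the surjections and whose left maps are the retracts of coprojections $X \to X + FS$. Declaring every map to be a weak equivalence makes $\M$ a cofibrantly generated model category. Its cofibrant objects are the retracts of free objects.

\begin{thm}\label{thm:counter}
For this cofibrantly generated model category $\M$, the injective model structure on the category $\M^\omega$ of sequences $X_0 \to X_1 \to \cdots$ does not exist.
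\end{thm}
\begin{proof}
Let $Y$ be the sequence in which every $Y_n$ is the set $\{g,\bot\}$, and in which $a$ and all the transition maps are constant at $\bot$. If the injective model structure exists, there is a map $q\colon Z \to Y$, with $Z$ pointwise cofibrant, through which every map to $Y$ from a pointwise cofibrant sequence factors.

We claim that $a$ is injective on the subsets of $q_n^{-1}(g) \subseteq Z_n$. Choose morphisms $\iota\colon Z_n \to FS$ and $\rho\colon FS \to Z_n$ with $\rho\iota = 1$. The morphism $q_n\rho$ sends $\mathcal PS + \{\bot\}$ to $\bot$, so $\iota$ maps $q_n^{-1}(g)$ injectively into $S$. For $U \subseteq q_n^{-1}(g)$, the element $\iota(a(U))$ is therefore $\iota[U] \in \mathcal PS$, and this determines $U$.

Let $\theta$ be a cardinal greater than $|Z_0|$. Let $P$ be the sequence with $P_n = F\theta$ whose transition maps are given on generators by
\[
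\alpha \longmapsto a(\{\beta : \beta<\alpha\}).
\]
Sending every generator to $g$ defines a map $P \to Y$, and this factors through a map $h\colon P \to Z$. Each $h_n(\alpha)$ lies over $g$, and its image in $Z_{n+1}$ is $a(\{h_{n+1}(\beta) : \beta<\alpha\})$. By the claim,
\begin{equation}\label{eq:bisim}
h_n(\alpha) = h_n(\alpha') \quad\Longrightarrow\quad \{h_{n+1}(\beta) : \beta<\alpha\} = \{h_{n+1}(\beta) : \beta<\alpha'\}.
\end{equation}

The map $h_0$ is not injective on $\theta$. So there is a least $\alpha$ such that $h_n(\alpha) = h_n(\alpha')$ for some $n$ and some $\alpha'>\alpha$. The element $h_{n+1}(\alpha)$ belongs to the second set in \eqref{eq:bisim}, and hence to the first. Thus $h_{n+1}(\beta) = h_{n+1}(\alpha)$ for some $\beta<\alpha$, contradicting the choice of $\alpha$.
\end{proof}

\begin{rem}
The same proof works when $\D$ is the three-element monoid $\{1,t,t^2\}$ with $t^3 = t^2$, since the transition maps of $Y$ and $P$ satisfy this equation. The homotopy category of $\M$ is trivial, but the product of $\M$ with any cofibrantly generated model category is again a counterexample.

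The cofibrations of $\M$ are split monomorphisms, and the domain of its generating cofibration is compact. So the only part of Definition~\ref{def:weakly} which fails is the compactness of the codomain, and this hypothesis cannot be dropped from Theorem~\ref{thm:main}. We do not know whether compactness can be weakened to smallness of the domains and codomains.
\end{rem}

\appendix

\section{Deferred proof about cell complexes}

Definition~\ref{def:weakly} assumes no compactness for the generating trivial cofibrations. For this reason we use a variant of the small object argument in which everything is recorded in terms of $I$-cells.

\begin{proof}[Proof of Proposition~\ref{prop:tame}]
Let $(\LL,\RR)$ be one of the two systems. If $\LL$ is the class of cofibrations, put $H = I$. Otherwise factor each $j \in J$ as a relative $I$-cell complex $j'$ followed by a trivial fibration, and let $H$ be the set of these $j'$. Each $j'$ is a trivial cofibration with the same domain as $j$, and $j$ is a retract of it.

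In both cases $H \subseteq \LL$, and $\RR$ consists of the maps with the right lifting property against $H$. The domains of $H$ are small relative to $\LL$ by \cite[Proposition 2.1.16]{Hovey}. Choose an infinite regular cardinal $\kappa$ such that:
\begin{itemize}
\item every map from an object of $\G$ to a presented complex factors through a subcomplex with fewer than $\kappa$ cells;
\item every map in $H$ is obtained by attaching fewer than $\kappa$ cells, one at a time;
\item every map from a domain of $H$ to the colimit of a continuous $\kappa$-sequence of maps in $\LL$ factors through some stage.
\end{itemize}
We call a set \emph{bounded} if it has fewer than $\kappa$ elements.

\medskip
\emph{(1) Extensions.} An \emph{extension} $e$ of an object $Z$ is a sequence $(i_\xi,a_\xi)_{\xi<\theta}$, with $\theta<\kappa$, of instructions for attaching cells one at a time. Here $i_\xi\colon A_\xi \to B_\xi$ belongs to $I$, and $a_\xi\colon A_\xi \to Z[e|\xi]$ is a map to the result of the first $\xi$ attachments. We write $Z[e]$ for the final result. With colimits chosen once and for all, the extensions of $Z$ form a set.

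A map $u\colon Z \to Z'$ sends $e$ to an extension $u_*e$ of $Z'$, functorially in $u$, and $Z'[u_*e]$ is the pushout of $Z[e]$ along $u$. \emph{If $u$ is a cofibration, then $u_*$ is injective.} Indeed, suppose that $u_*e = u_*e'$, and that $e$ and $e'$ agree below $\xi$. The map $Z[e|\xi] \to Z'[u_*e|\xi]$ is a pushout of $u$, hence monic, so $a_\xi = a'_\xi$.

\medskip
\emph{(2) The factorisation.} Given $X \to W$, we construct a continuous sequence $(E_n)_{n \leq \kappa}$ with $E_0 = X$, together with maps $r_n\colon E_n \to W$. A \emph{problem of stage $n$} is a pair $(e,b)$, where $e$ is an extension of $E_n$ such that $E_n \to E_n[e]$ lies in $\LL$, and $b\colon E_n[e] \to W$ extends $r_n$. The restrictions $B_\xi \to W$ of $b$ to the cells are called the \emph{labels} of the problem. Together with $e$ they determine it.

Let $E_{n+1}$ be the wide pushout under $E_n$ of the objects $E_n[e]$, with one copy for each problem of stage $n$, and let $r_{n+1}$ be induced by the maps $b$. Put $EW = E_\kappa$ and $r = r_\kappa$.

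The construction is functorial in $X \to W$, because $\LL$ is stable under pushout. The map $X \to EW$ lies in $\LL$. In a lifting problem from $h \in H$ to $r$, the top map factors through some $E_n$. The pushout of $h$ along this map gives a problem of stage $n$, so there is a solution in $E_{n+1}$. Hence $r \in \RR$.

We regard $EW$ as a presented complex whose steps are indexed lexicographically by pairs $(n,\xi)$. At step $(n,\xi)$ we attach the $\xi$th cell of every problem of stage $n$ which has one.

\medskip
\emph{(3) Closed sets of problems.} We define recursively what it means for a set $S$ of problems to be \emph{closed}, along with subcomplexes $z_n\colon Z_n \to E_n$. Put $Z_0 = X$ and take colimits at limit stages. At stage $n$ we require that, for each $(e,b) \in S$ of that stage, $e = (z_n)_*e'$ for some extension $e'$ of $Z_n$. This $e'$ is unique by (1). We let $Z_{n+1}$ be the wide pushout of these objects $Z_n[e']$.

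The cells of $Z^S = Z_\kappa$ are exactly the cells of the problems in $S$. The set of all problems is closed. A union of closed sets is closed, by induction on $n$, since a subcomplex factors through any subcomplex containing its cells.

\medskip
\emph{(4) Every map from an object of $\G$ to $EW$ factors through $Z^S$ for a bounded closed $S$.} By compactness it suffices to show that each problem $(e,b)$ lies in a bounded closed set. We use induction on its stage $n$.

Each $a_\xi$ factors through a subcomplex $C_\xi$ of the presented complex $X \to E_n \to E_n[e|\xi]$ with a bounded set of cells. Taken over all $\xi$, the cells of the $C_\xi$ which lie in $E_n$ belong to a bounded set of problems of earlier stages. By the inductive hypothesis these lie in a bounded closed set $S$. We may discard from $S$ all problems of stage at least $n$.

Suppose that $e|\xi$ is the image of an extension $e'|\xi$ of $Z_n$. Then $Z_n[e'|\xi]$ is a subcomplex of $E_n[e|\xi]$ which contains every cell of $C_\xi$, and so $a_\xi$ factors through it. By induction on $\xi$, the whole of $e$ is the image of an extension of $Z_n$. Hence $S \cup \{(e,b)\}$ is closed.

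\medskip
\emph{(5) Let $S$ be closed, and let $w\colon W \to W'$ be a map under $X$. Suppose that distinct parallel labels occurring in $S$ remain distinct after composition with $w$. Then $Z^S \to EW \to EW'$ is monic.}

We show by induction that $Z_n \to E_n(W')$ is the inclusion of a subcomplex. This is clear at zero and at limits. Suppose it holds for $n$, so that this map is a cofibration. If two problems of stage $n$ in $S$ have the same image, then they have the same extension $e'$ by (1), and the same labels by hypothesis. So they are equal. Distinct cells attached to $Z_n$ therefore go to distinct cells of $E_{n+1}(W')$, and the statement holds for $n+1$. Taking $n = \kappa$ shows that $Z^S \to EW'$ is a cofibration, and hence monic.

\medskip
\emph{(6) The functor $E_X$ satisfies the conditions of Definition~\ref{def:tame}.} For (S1), apply (5) to a $\G$-monic map $w$ and the set of all problems.

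For (S2), let $W$ be the limit of a $\mu$-tower $(W_\alpha)$ under $X$, with $\mu \geq \kappa$ regular. Let $u,v\colon G \to EW$ be distinct, where $G \in \G$. By (3) and (4), both factor through $Z^S$ for one bounded closed $S$. The labels occurring in $S$ form a bounded set, and any two distinct parallel labels are distinct in all sufficiently late $W_\alpha$. By regularity, one $\alpha<\mu$ works for all pairs. By (5) the map $Z^S \to EW_\alpha$ is monic, so $u$ and $v$ have distinct images in $EW_\alpha$.

For (S3), observe that a $\G$-invertible map $w\colon W \to W'$ has unique lifts against the maps in $I$, and hence against every extension. By induction on $n$, it induces an isomorphism $E_n(W) \to E_n(W')$ and a bijection between the problems of stage $n$. So $Ew$ is invertible. If all the maps in an $\omega$-tower are $\G$-invertible, then so are the projections from its limit. The functor $E_X$ thus sends the limit cone to a cone of isomorphisms, which is again a limit cone.
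\end{proof}

\end{document}
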